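# Mean-field dynamics of dipolar Bose-Einstein condensates in one and two dimensions up to the roton instability

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive one- and two-dimensional equations for cigar- and pancake-shaped dipolar condensates whose interaction energy is not small compared with the quantum of the tight trap. The polarization is arbitrary, and the dipolar interaction may exceed the contact interaction. Let λ be the ratio of the trap frequencies. For smooth, suitably prepared flows whose density stays below the roton threshold, we prove that the three-dimensional condensate does not collapse. The reduced equations then give its wave function with error O(λ) and its integrated density with error O(λ²), on the time scale of the weak trap. The underlying estimate fails if the initial density is roton unstable at a single point.

## I. Introduction

Experiments with chromium, dysprosium and erbium have made the dipolar interaction a standard ingredient of quantum gases [1]. When it dominates the contact interaction, a condensate can still be held together by a tight trap. Its spectrum then develops a roton minimum, which becomes unstable at high density [2,3]. The densities of interest are usually large enough to deform the cloud in the tight directions.

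Cai, Rosenkranz, Lei and Bao [4] derived one-dimensional (1D) and two-dimensional (2D) equations for arbitrary polarization. They projected the three-dimensional (3D) Gross-Pitaevskii equation (GPE) onto the ground state of the tight trap. Convergence for weak interactions was proved in Refs. [5,6]. Bao, Le Treust and Méhats [7] treated larger atom numbers and general transverse states for smooth flows before caustics. In all these theorems the mean field is vanishingly small compared with the tight trap quantum, so neither the deformation nor the roton appears.

Beyond this regime, the available models come without error bounds. Knight *et al.* [8] extended the variable-width Gaussian of Ref. [9] to tilted dipoles. The exact transverse chemical potential has been used for contact interactions [10] and in local density approximations for dipolar gases [11,12].

In this paper we combine that chemical potential with the nonlocal potential of Ref. [4], and prove that the result is accurate to second order. The advances over Refs. [4–8] are:

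1. The mean field may be any fixed multiple of the tight trap quantum below the roton threshold.
2. This holds even when the 3D energy is unbounded below.
3. The stability condition cannot be dropped.

The proof uses Grenier's complex amplitude [13], a relative energy of the kind used by Chiron and Rousset [14], and Kato's adiabatic generator [15]. Its main new step shows that Bogoliubov stability of the uniform gas makes the nonlinear relative energy coercive, although the interaction has no definite sign and the density may vanish.

Section II introduces the 3D model, Sec. III the reduced equations, and Sec. IV the theorems. We conclude in Sec. V. The proofs are in Appendices A–E.

## II. 3D model

Let $x\in\mathbb R^d$ be the weakly confined coordinates and $y\in\mathbb R^m$, $m=3-d$, the tight ones. The cigar has $d=1$ and the pancake has $d=2$. The tight and weak trap frequencies are $\omega$ and $\lambda\omega$. The dipoles point along the unit vector $e=(e_x,e_y)$, at an angle $\theta$ to the symmetry axis.

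We measure $y$ in the tight oscillator length $a_{\rm ho}$, $x$ in $a_{\rm ho}/\lambda$, and time in $1/\lambda\omega$. The scattering length $a_s$ is positive, and $|\psi|^2$ is the contact mean field in units of $\hbar\omega$. The GPE reads

$$i\lambda\partial_t\psi=\Big[-\frac{\lambda^2}{2}\nabla_x^2+V(x)+h+W|\psi|^2\Big]\psi,\qquad h=\tfrac12(-\nabla_y^2+y^2-m).\tag{1}$$

Here $V=\Omega^2x^2/2$, with $\Omega=1$, or $\Omega=0$ if the weak trap is switched off. Let $k,p$ be conjugate to $x,y$. Then $W$ is the Fourier multiplier $w(\lambda k,p)$, where

$$w(q,p)=1-\epsilon+3\epsilon\,\frac{(e_x\cdot q+e_y\cdot p)^2}{q^2+p^2}\tag{2}$$

and $\epsilon=\epsilon_{dd}$ is the relative dipolar strength.

Equation (1) is locally well posed in the energy space, and its solution continues as long as the energy norm stays finite [5,16]. Schwartz data remain Schwartz during that time. Outside $-\frac12\le\epsilon\le1$ there is no ground state, and some solutions collapse [16].

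We write $W(q)$ for the multiplier $w(q,\cdot)$ in $y$ alone, and put $W_0=W(0)$. Our only restriction on $\epsilon$ and $e$ is that the dilute gas be repulsive on average:

$$\bar w=1-\epsilon+3\epsilon|e_y|^2/m>0 .\tag{3}$$

Norms and brackets are those of $L^2$. A subscript $y$ means integration over $y$ only, and $\langle y\rangle=(1+y^2)^{1/2}$.

## III. Quasi-1D and quasi-2D dipolar BEC

### A. Transverse state and roton threshold

A uniform tube or slab has the wave function $\sqrt n\,\chi_n(y)$, where

$$L_n\chi_n=0,\qquad L_n=h+n\,(W_0\chi_n^2)-\mu(n),\qquad \|\chi_n\|_y=1 .\tag{4}$$

In physical units, $n=4\pi a_sn_{\rm 1D}$ or $n=4\pi a_sa_{\rm ho}n_{\rm 2D}$. Perturbations with wave vector $q$ are governed by

$$L_n(q)=\tfrac12q^2+L_n,\qquad M_n(q)=L_n(q)+2n\,\chi_nW(q)\chi_n .\tag{5}$$

The squared Bogoliubov frequencies are the eigenvalues of $L_n(q)M_n(q)$.

At $n=0$, $\chi_0$ is the oscillator ground state. The implicit function theorem continues it to a smooth curve of even, positive Schwartz functions. It does so as long as the compression of $M_n(0)$ to $\chi_n^\perp$ is invertible. Let $[0,n_b)$ be the maximal interval of this branch. On it $L_n\ge0$, with a gap above the simple eigenvalue zero.

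We call a density $n>0$ *stable* if $M_n(q)>0$ for all $q$, and *unstable* if some $M_n(q)$ has a negative eigenvalue. The *roton threshold* $n_c\le n_b$ is the largest number such that all densities in $(0,n_c)$ are stable. We use this name whichever mode softens first.

**Proposition 1.**

(i) $n_c>0$, and $\mu'>0$ on $[0,n_c)$.

(ii) $n_c=\infty$ for $-\frac12\le\epsilon\le1$. If $e_y\neq0$, then $n_c\to\infty$ as $\epsilon\downarrow1$.

(iii) For a pancake, $n_b=\infty$ and $\mu'>0$ everywhere. If $\epsilon>1$, the density $n$ is unstable whenever
$$(\epsilon-1)\,n\int\chi_n^4\,dy>\sqrt{3\epsilon/\bar w}\;|\cos\theta| ,$$
and this holds for all large $n$.

The proof is in Appendix A.

### B. 1D and 2D mean-field equations

The reduced equation is

$$i\lambda\partial_t\phi=\Big[-\frac{\lambda^2}{2}\nabla_x^2+V+\mu(|\phi|^2)+K|\phi|^2\Big]\phi ,\tag{6}$$

where $K$ is the multiplier $K(\lambda k)$ with

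$$K(q)=\int\frac{d^mp}{(2\pi)^m}\,[w(q,p)-w(0,p)]\,e^{-\ell^2p^2/2}.\tag{7}$$

Let $\sigma=\ell^2q^2/2$, and let $E_1$ be the exponential integral. For the cigar and the pancake, Eq. (7) gives

$$K_{\rm 1D}(q)=\frac{3\epsilon}{8\pi}(3\cos^2\theta-1)\,q^2e^{\sigma}E_1(\sigma),\tag{8a}$$

$$K_{\rm 2D}(q)=\frac{3\epsilon}{2}\,\frac{(e_x\cdot q)^2-q^2\cos^2\theta}{|q|}\,e^{\sigma}\operatorname{erfc}\sqrt\sigma .\tag{8b}$$

The equations of Ref. [4] result from setting $\ell=1$ and replacing $\mu(n)$ by its tangent $\bar w(2\pi)^{-m/2}n$.

The long-wavelength part of the dipolar field turns out not to depend on the transverse profile, so the width $\ell$ is at our disposal. Fix $n_1<n_b$ with $\mu'>0$ on $[0,n_1]$, and take any $\ell$ such that

$$\min_{[0,n_1]}\mu'+\inf_qK(q)>0 .\tag{9}$$

Every large $\ell$ qualifies, since $|K|\le3|\epsilon|(2\pi\ell^2)^{-m/2}$. Once $\mu$ is tabulated, Eq. (6) requires the same single convolution as the equations of Ref. [4].

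## IV. Range of validity

### A. Smooth flows

We take
$$\phi(0)=a_{\rm in}\exp\big[i\big(\tfrac12\beta_{\rm in}x^2+S_{\rm in}\big)/\lambda\big],$$
with $a_{\rm in},S_{\rm in}$ Schwartz functions and $\beta_{\rm in},S_{\rm in}$ real. Write $\phi=ae^{iS/\lambda}$, $n=|a|^2$ and $v=\nabla S$. A dot denotes $\partial_t+v\cdot\nabla$, and
$$\mathcal D=\partial_t+v\cdot\nabla+\tfrac12\nabla\cdot v .$$
Equation (6) holds if

$$\mathcal Da=\frac{i\lambda}{2}\nabla^2a,\qquad \partial_tS+\tfrac12v^2+V+\mu(n)+Kn=0 .\tag{10}$$

As in Ref. [17], we separate the unbounded part of the velocity: $v=\beta(t)x+u$, with $\beta'+\beta^2+\Omega^2=0$. At $\lambda=0$ we have $K=0$, and Eq. (10) is the Euler system with enthalpy $\mu$.

**Assumption.** On $[0,T]$, $\beta$ is finite and this Euler solution satisfies $a,u\in C([0,T];H^j)$ for all $j$, with $\sup|a|^2<n_1$.

This is true for some $T>0$ whenever $\sup|a_{\rm in}|^2<n_1$. Appendix B shows that, for small $\lambda>0$, Eq. (10) then has a uniformly smooth solution on all of $[0,T]$. From now on $a,S,n$ denote that solution, and $\chi=\chi_{n(t,x)}(y)$.

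The 3D amplitude that we associate with it is

$$B=a(\chi+\lambda\gamma),\qquad \gamma=\gamma_o+i\gamma_e,\qquad L_n\gamma_e=\dot\chi,\qquad M_n(0)\gamma_o=-F\chi .\tag{11}$$

Here $\gamma_e$ is even in $y$ and orthogonal to $\chi$, and $\gamma_o$ is odd. The odd field $F$ is obtained from $n\chi^2$ by the multiplier
$$\frac{6\epsilon\,(e_x\cdot k)(e_y\cdot p)}{\lambda^2k^2+p^2}.$$
The term $\gamma_e$ describes transverse flow, and $\gamma_o$ describes the warping of the cloud by tilted dipoles.

For a solution $\psi$ of Eq. (1), put
$$A=e^{-iS/\lambda}\psi,\qquad \xi=A-B,\qquad \delta=|A|^2-|B|^2 .$$
We measure the error by

$$\mathfrak d^2=Q(\xi)+\|\delta\|^2+\lambda^2\|\xi\|^2,\qquad Q(\xi)=\frac{\lambda^2}{2}\|\nabla_x\xi\|^2+\langle\xi,L_n\xi\rangle .\tag{12}$$

### B. Below the threshold

**Theorem 1.** Let $n_1<n_c$. There are constants $\lambda_0,c,C>0$ with the following property. If $\lambda\le\lambda_0$ and $\psi(0)$ is a Schwartz function with $\mathfrak d(0)\le c\lambda^{d/2}$, then the solution of Eq. (1) exists on $[0,T]$. There it satisfies

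$$\mathfrak d(t)\le C\,[\mathfrak d(0)+\lambda^2],\tag{13}$$

$$\lambda\,\big\|\psi-\phi\,\chi_{|\phi|^2}\big\|+\Big\|\int|\psi|^2dy-|\phi|^2\Big\|\le C\,[\mathfrak d(0)+\lambda^2].\tag{14}$$

For $\mathfrak d(0)=O(\lambda^2)$, the wave function, including its phase, thus has error $O(\lambda)$. The integrated density has error $O(\lambda^2)$.

If the cloud starts at rest with real $a_{\rm in}$, and $\theta=0$ or $\pi/2$, then $\gamma(0)=0$. In that case the plain state $\phi\chi_{|\phi|^2}$ has $\mathfrak d(0)=0$. In a cigar the plain state is admissible for any flow and tilt, and gives a density error $O(\lambda)$.

The exact function $\mu$ is needed even for convergence. Perturbation theory in Eq. (4) gives
$$\mu=\mu'(0)n-3n^2\langle\varphi,h^{-1}\varphi\rangle_y+O(n^3),$$
where $\varphi$ is the part of $\chi_0W_0\chi_0^2$ orthogonal to $\chi_0$. A frozen Gaussian omits the quadratic term. A Gaussian with optimized widths keeps only the two-quantum component of $\varphi$. Higher components are present, because $W_0\chi_0^2$ is not a polynomial.

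For an Euler flow starting at rest, $\partial_t^2n=\nabla\cdot[n\nabla(V+\mu)]$ at $t=0$. Either Gaussian equation of state therefore gives a different limiting density.

The term $Kn$ is also larger than the $O(\lambda^2)$ terms that we discard. It is of order $\lambda$ in a pancake, and of order $\lambda^2\ln(1/\lambda)$ in a cigar away from the magic angle.

### C. Above the threshold

**Theorem 2.** Keep the Assumption, but suppose that $|a_{\rm in}(x_0)|^2$ is unstable for some $x_0$. Then there are Schwartz data with $\mathfrak d(0)=O(\lambda^2)$ and the following property. For every $R$ there is $t_R$ such that, for all small $\lambda$, the solution either collapses by time $\lambda t_R$ or satisfies
$$\sup_{t\le\lambda t_R}\mathfrak d(t)>R\lambda^2 .$$
In particular, Eq. (13) fails on every fixed time interval.

By Eq. (9), the reduced equation has no roton instability of its own. Its range of validity must be read from the operator $M_n(q)$.

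## V. Conclusion

We have shown that the exact transverse chemical potential and the nonlocal potential of Cai *et al.* together give a second-order description of dipolar dynamics through the dimensional crossover. It holds for tilted dipoles and in the dipole-dominated regime, wherever the corresponding uniform tube or slab is stable. The error estimate fails at unstable densities.

The theorems concern smooth flows of the GPE. They do not cover sharp Thomas-Fermi edges, vortices, marginally stable densities, or times beyond a shock or caustic. For a cloud starting at rest in the weak trap, the last restriction means $T<\pi/2$. The constants are not explicit. Including the Thomas-Fermi edge would be the natural next step, as it would give access to small oscillations about equilibrium.

## Appendix A: The transverse problem

Throughout the appendices, $\lesssim$ means inequality up to a constant independent of $\lambda$, $t$ and $\psi$.

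### 1. Continuity in the wave vector

Equation (2) gives
$$|w(q,p)-w(q',p)|\lesssim\min(1,|q-q'|/|p|)\le|q-q'|^{1/2}|p|^{-1/2}.$$
Also $\int|p|^{-1/2}|\hat f|^2dp\lesssim\|\langle y\rangle^2f\|_y^2$. Hence, in operator norm,

$$\big\|\langle y\rangle^{-2}[W(q)-W(q')]\langle y\rangle^{-2}\big\|\lesssim|q-q'|^{1/2}.\tag{A1}$$

In particular, $Z_n(q)=2\chi_nW(q)\chi_n$ is norm continuous in $(n,q)$, and it is bounded uniformly in $q$.

### 2. Positivity down to zero density

We have $\langle\chi_0,Z_0(0)\chi_0\rangle_y=2\mu'(0)>0$. For small $n,|q|,t$ and $f=\alpha\chi_n+f_\perp$, the gap of $L_n$ gives
$$\langle f,[L_n(q)+tZ_n(q)]f\rangle_y\ge c\|f_\perp\|_y^2+t\,(c|\alpha|^2-C\|f_\perp\|_y^2).$$
For the remaining $q$, the term $q^2/2$ dominates. So there is $t_0>0$ with

$$L_n(q)+tZ_n(q)\ge ct\qquad(0\le n\le t_0,\ \ 0<t\le2t_0,\ \ q\in\mathbb R^d).\tag{A2}$$

Now let $n_1<n_c$. The lowest eigenvalue of $M_n(q)$ is continuous and tends to infinity with $|q|$. It therefore has a positive minimum over $t_0\le n\le n_1$ and all $q$. Take $t=(n+\tau)/(1-\tau)$ with a small fixed $\tau>0$. Together with Eq. (A2), this gives a constant $c_1>0$ such that

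$$(1-\tau)L_n(q)+(n+\tau)Z_n(q)\ge2c_1\qquad(0\le n\le n_1,\ \ q\in\mathbb R^d).\tag{A3}$$

### 3. Proof of Proposition 1

(i) Equation (A2) with $t=n$ shows that $n_c>0$. Let $f=\partial_n(\sqrt n\chi_n)$. Differentiating Eq. (4) gives $M_n(0)f=\mu'\sqrt n\chi_n$. Hence $\mu'=2\langle f,M_n(0)f\rangle_y$, which is positive when $M_n(0)>0$.

(ii) Suppose first that $W_0\ge0$. The transverse energy is then convex in $\chi^2$, and $\chi_n$ is its unique minimizer. Since $M_n(0)\ge L_n$, the branch is global. A null vector of $M_n(0)$ would be $\chi_n$, with $\langle\chi_n^2,W_0\chi_n^2\rangle_y=0$. This is impossible, because Eq. (3) makes $w(0,p)$ positive almost everywhere. So $M_n(0)>0$.

For $-\frac12\le\epsilon\le1$ we have $w\ge0$, so also $M_n(q)\ge q^2/2$, and $n_c=\infty$.

At $\epsilon=1$ with $e_y\ne0$, Eq. (3) holds. The branch on any compact interval, the bound (A2), and positivity on $[t_0,n_1]$ all persist under small changes of $\epsilon$. This proves the limit.

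(iii) For a pancake $W_0=\bar w>0$, so the first two claims follow from the arguments above. Differentiating Eq. (4) in $y$ gives $M_n(0)\chi_n'=-y\chi_n$. Pairing with $\chi_n'$ and using $L_n\ge0$ yields $\bar w\,n\|(\chi_n^2)'\|_y^2\le1$.

For $q\perp e_x$ we have $w\le1-\epsilon+3\epsilon p^2\cos^2\theta/q^2$. Therefore
$$\langle\chi_n,M_n(q)\chi_n\rangle_y\le\frac{q^2}{2}+\frac{6\epsilon\cos^2\theta}{\bar wq^2}-2(\epsilon-1)n\int\chi_n^4\,dy .$$
Minimizing over $|q|$ gives the criterion. For large $n$, a trial function of width $n^{1/3}$ shows that $\int y^2\chi_n^2\lesssim n^{2/3}$. Hence $n\int\chi_n^4\gtrsim n^{2/3}$. ∎

## Appendix B: Solution of the reduced equation

### 1. Transport of the dipolar energy

For real $f$ and a Lipschitz field $v(x)$,

$$|\langle f,v\cdot\nabla Wf\rangle|\lesssim\|\nabla v\|_\infty\|f\|^2 .\tag{B1}$$

Rescaling $x$ preserves the Lipschitz constant of a vector field, so we may take $\lambda=1$. Then $Wf=(1-\epsilon)f+3\epsilon\,\partial_e\Phi$, where $\nabla^2\Phi=\partial_ef$ in $\mathbb R^3$ and $\|\nabla\Phi\|\le\|f\|$. The contact part of Eq. (B1) follows from one integration by parts. For the other part,
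$$\int f\,v\cdot\nabla\partial_e\Phi=\int\Big[\partial_iv_j\,\partial_i\Phi\,\partial_j\Phi-\tfrac12(\nabla\cdot v)|\nabla\Phi|^2-f\,\partial_ev\cdot\nabla\Phi\Big].$$

Thus the symmetric operator $[\mathcal D,W]$ is bounded by $C\|\nabla v\|_\infty$. So is $[\mathcal D,K]$, since the form of $K$ is that of $W-W_0$ on functions $f(x)(\pi\ell^2)^{-m/2}e^{-y^2/\ell^2}$.

### 2. Uniform bounds

Let $(a^0,u^0)$ be the Euler solution, and put $\tilde a=a-a^0$, $\tilde u=u-u^0$. Let $G=\mu'(n)+K$. Equation (10) gives
$$\dot{\tilde a}+\tfrac12a\nabla\cdot\tilde u-\frac{i\lambda}{2}\nabla^2\tilde a=R_1,\qquad \dot{\tilde u}+2G\operatorname{Re}(\bar a\nabla\tilde a)=R_2 .$$
The remainders contain no derivatives of $\tilde a$ or $\tilde u$.

Suppose that $(\tilde a,\tilde u)$ is small in $H^4$, so that $n\le n_1$. Since $|K(q)|\lesssim\min(1,|q|)$, we have
$$\|(R_1,R_2)\|_{H^j}\lesssim\|(\tilde a,\tilde u)\|_{H^j}+\lambda\qquad(j\ge4).$$
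By Eq. (9), $G$ is bounded and uniformly positive. Define
$$E_j=\sum_{|\alpha|\le j}\Big(\|\partial^\alpha\tilde a\|^2+\tfrac14\langle\partial^\alpha\tilde u,G^{-1}\partial^\alpha\tilde u\rangle\Big).$$

In $dE_j/dt$ the skew term $i\lambda\nabla^2$ drops out. The two terms with $j+1$ derivatives cancel after integration by parts. The commutator $[\mathcal D,G^{-1}]=-G^{-1}[\mathcal D,G]G^{-1}$ is bounded, by Eq. (B1) and the boundedness of $\dot n$. Since $K$ commutes with derivatives, the usual Moser estimates control the rest. Hence
$$dE_j/dt\le C_j(E_j+\lambda^2),\qquad E_j(0)=0 .$$

The same symmetrizer gives local existence by Friedrichs regularization, also at $\lambda=0$. By Gronwall's inequality, the solution extends to $[0,T]$ for small $\lambda$, with $E_j\lesssim\lambda^2$ and $n\le n_1$.

The amplitude $a$ solves a linear equation in which all spatial derivatives of $v$ are bounded. Weighted energy estimates therefore keep it bounded in the Schwartz class. The transport equation for $u$ then bounds every $(x\cdot\nabla)^iu$ in every $H^j$. Time derivatives are bounded through the equations.

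## Appendix C: Derivation of the 1D and 2D mean-field equations

Let $\mathcal Z$ be any product of $\partial_t$, $\nabla_x$, $x\cdot\nabla_x$ and $\nabla_y$. We write $f\in\mathcal P_j$ if
$$\|\mathcal Zf(t,\cdot,y)\|_{L^2_x}\le C_{\mathcal Z}\langle y\rangle^j$$
for all $\mathcal Z$, uniformly in $\lambda$. We put $\mathcal A=\bigcap_{j\in\mathbb Z}\mathcal P_j$. By Sobolev embedding, the same bounds hold in $L^\infty_x$. Appendix B shows that $a,u\in\mathcal P_0$ and $\chi-\chi_0\in\mathcal A$. The dot derivative preserves these classes.

### 1. The dipolar field

Split $w(q,p)-w(0,p)$ into its even and odd parts in $p$:
$$w_e=3\epsilon\,\frac{(e_x\cdot q)^2-q^2(e_y\cdot p)^2/p^2}{q^2+p^2},\qquad w_o=6\epsilon\,\frac{(e_x\cdot q)(e_y\cdot p)}{q^2+p^2}.$$
They obey $|w_e|\lesssim q^2/p^2$ and $|w_e|+|w_o|\lesssim|q|/|p|$. These bounds survive any power of $q\cdot\nabla_q$.

Let $\rho=n\chi^2$. The part $w_e$ of the field, minus $Kn$, has the Fourier transform in $x$
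$$\int\frac{d^mp}{(2\pi)^m}\,w_e(\lambda k,p)\Big[\cos(p\cdot y)\,\hat\rho(k,p)-e^{-\ell^2p^2/2}\hat\rho(k,0)\Big].$$
The bracket is even in $p$ and vanishes at $p=0$. It is thus $O(p^2\langle y\rangle^2)$ and decays rapidly in $p$, so the integral represents an element of $\lambda^2\mathcal P_2$. This is why the choice of $\ell$ does not matter.

The part $w_o$ gives $\lambda F$, where $F\in\mathcal P_1$ because $|\sin(p\cdot y)|\le|p||y|$. Therefore

$$(W-W_0)(n\chi^2)-Kn-\lambda F\in\lambda^2\mathcal P_2 .\tag{C1}$$

If $f\in\mathcal A$ is odd, then $\hat f=O(|p|)$, and so $(W-W_0)f\in\lambda\mathcal P_0$. Both $W$ and $W_0$ map $\mathcal A$ into $\mathcal P_0$.

The inverses in Eq. (11) exist, because $\dot\chi\perp\chi$ and $F\chi$ is odd. They depend smoothly on $n$ and preserve the Schwartz class, so $\gamma\in\mathcal A$. Since $|B|^2=n(\chi^2+2\lambda\chi\gamma_o+\lambda^2|\gamma|^2)$, we obtain

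$$h+W|B|^2-\mu(n)-Kn=L_n+\lambda U_1+\lambda^2U_2 .\tag{C2}$$

Here $U_1=F+2nW_0(\chi\gamma_o)\in\mathcal P_1$ is real and odd, and $U_2\in\mathcal P_2$ is real.

### 2. The residual

Let $H=-\frac{\lambda^2}{2}\nabla_x^2+L_n+\lambda U_1+\lambda^2U_2$ and $r=i\lambda\mathcal DB-HB$. By Eq. (10), the GPE is equivalent to

$$i\lambda\mathcal D\xi=H\xi+(W\delta)A-r .\tag{C3}$$

The term of order $\lambda$ in $r$ is $a(i\dot\chi-L_n\gamma-U_1\chi)$, which vanishes by Eq. (11). The term of order $\lambda^2$ is
$$\nabla a\cdot\nabla_x\chi+a\big[i\dot\gamma+\tfrac12\nabla_x^2\chi-U_1\gamma-U_2\chi\big].$$
Its first part is orthogonal to $\chi$. The imaginary part of the bracket, $\dot\gamma_o-U_1\gamma_e$, is odd and hence also orthogonal to $\chi$. Consequently

$$r=\lambda^2(\nu a\chi+r_\perp)+\lambda^3r_3,\tag{C4}$$

where $\nu(t,x)\in\mathcal P_0$ is **real**, $r_\perp,r_3\in\mathcal A$, and $\langle\chi,r_\perp\rangle_y=0$.

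At each $(t,x)$ define
$$P=|\chi\rangle\langle\chi|,\qquad \Gamma=|\dot\chi\rangle\langle\chi|-|\chi\rangle\langle\dot\chi|,\qquad \tilde{\mathcal D}=\mathcal D-\Gamma .$$
Then $[\tilde{\mathcal D},P]=0$ and $\tilde{\mathcal D}(\nu a\chi)=\dot\nu a\chi+\nu(\mathcal Da)\chi$. Since $\mathcal Da\in\lambda\mathcal P_0$, the function $\tilde{\mathcal D}r$ again has the form (C4).

## Appendix D: Proof of Theorem 1

Put $s=\lambda^{-d/2}\mathfrak d$. We work on a time interval where $s\le s_0$, with $s_0\le1$ to be chosen small.

### 1. Structure of the error

Let $\alpha(x)$ be the part of $\langle\chi,\xi\rangle_y$ with wave numbers $|k|\le1/\lambda$. Set
$$\eta=\xi-\alpha\chi,\qquad b=a+\alpha,\qquad \zeta=|b|^2-n .$$
We have $\|\lambda\nabla\langle\chi,\xi\rangle_y\|\lesssim\mathfrak d$. The gap of $L_n$ and Bernstein's inequality give

$$\|\langle y\rangle\eta\|+\|\nabla_y\eta\|+\|\lambda\nabla_x\eta\|\lesssim\mathfrak d,\qquad \|\lambda\nabla\alpha\|_\infty\lesssim s .\tag{D1}$$

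Sobolev's inequality in the variables $(x/\lambda,y)$, and in $x/\lambda$ alone, gives

$$\|\eta\|_{L^4}^2+\|\eta\|_{L^4_xL^2_y}^2\lesssim s\,\mathfrak d .\tag{D2}$$

The density error is exactly

$$\delta=\zeta\chi^2+2\chi\operatorname{Re}(\bar b\eta)+|\eta|^2+2\lambda\operatorname{Re}(\bar\xi a\gamma).\tag{D3}$$

Taking norms in $y$, we find $|\zeta|\lesssim(1+|b|)g(x)$ for a function $g$ with $\|g\|\lesssim\mathfrak d$. Every ball of radius $\lambda$ contains a point where $g\lesssim s$. At that point $|b|\lesssim1$ and $|\zeta|\lesssim s$. Across the ball, $a$ and $b$ vary by $O(s+\lambda)$. Hence

$$\|b\|_\infty\lesssim1,\qquad \|\zeta\|_\infty\lesssim s+\lambda,\qquad \|\zeta\|+\Big\|\int\delta\,dy\Big\|\lesssim\mathfrak d .\tag{D4}$$

The last bound follows by integrating Eq. (D3) over $y$.

We also have $2\operatorname{Re}(\bar\xi a\chi)=\delta-|\xi|^2-2\lambda\operatorname{Re}(\bar\xi a\gamma)$. Since $\nu$ is real, Eqs. (C4) and (D4) yield

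$$|\operatorname{Re}\langle\xi,r\rangle|+|\operatorname{Re}\langle\xi,\tilde{\mathcal D}r\rangle|\lesssim\lambda^2\mathfrak d+\lambda^2\|\xi\|^2 .\tag{D5}$$

Finally let $Y=\lambda(U_1-i\Gamma)+\lambda^2U_2$, which is symmetric. We have $P(U_1-i\Gamma)P=0$. The commutator of $U_1-i\Gamma$ with $\tilde{\mathcal D}$ has the same property, because $[\tilde{\mathcal D},P]=0$. Using $\|\langle y\rangle(1-P)\xi\|\lesssim\mathfrak d$, we get

$$|\langle\xi,Y\xi\rangle|+|\langle\xi,[\tilde{\mathcal D},Y]\xi\rangle|\lesssim\lambda\|\xi\|\,\mathfrak d+\lambda^2\mathfrak d^2 .\tag{D6}$$

### 2. Linear stability of the nonuniform cloud

Let $\kappa=(n+\tau)^{1/2}$, with $\tau$ from Eq. (A3). We claim that for small $\lambda$ and all $f(x,y)$,

$$(1-\tau)Q(f)+2\langle\kappa\chi f,W(\kappa\chi f)\rangle\ge c_1\|f\|^2 .\tag{D7}$$

Choose a finite smooth partition $\sum_j\Theta_j^2=1$ of $[0,n_1]$ with short supports, and put $\vartheta_j=\Theta_j(n(t,x))$. The functions $\tilde\vartheta_j=\vartheta_j-\Theta_j(0)$ are uniformly bounded in $H^2$. By Eq. (A1) and Young's convolution inequality,
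$$\big\|[\vartheta_j,\langle y\rangle^{-2}W\langle y\rangle^{-2}]\big\|\lesssim\lambda^{1/2}\int|k|^{1/2}\big|\widehat{\tilde\vartheta_j}(k)\big|\,dk\lesssim\lambda^{1/2}.$$
Localizing $Q$ costs $O(\lambda^2)\|f\|^2$. So the left side of Eq. (D7) equals the sum of its values at $\vartheta_jf$, up to $O(\lambda^{1/2})\|f\|^2$.

In each term, replace $n$ by a constant in the support of $\Theta_j$. If the supports are short enough, this costs at most $\frac12c_1\|\vartheta_jf\|^2$. For constant $n$, Plancherel's theorem and Eq. (A3) give the lower bound $2c_1\|\vartheta_jf\|^2$. Summing proves Eq. (D7).

### 3. Nonlinear coercivity

By Eq. (D4), $|b|\le\kappa$ when $s_0$ and $\lambda$ are small. We apply Eq. (D7) to the real function
$$f=\kappa^{-1}\big[\tfrac12\zeta\chi+\operatorname{Re}(\bar b\eta)\big].$$
Write $\mathfrak e=\lambda\|\xi\|+(s+\lambda)\mathfrak d$. Equations (D2) and (D3) show that
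$$\|\delta-2\kappa\chi f\|\lesssim\mathfrak e .$$
From $\frac12\nabla\zeta=\operatorname{Re}(\bar b\nabla\alpha+\bar\alpha\nabla a)$ and Eqs. (D1) and (D4),
$$\big\|\lambda\nabla_xf-\kappa^{-1}\operatorname{Re}(\bar b\,\lambda\nabla_x\xi)\big\|\lesssim\mathfrak e .$$
At each $x$, $f$ differs from $\kappa^{-1}\operatorname{Re}(\bar b\xi)$ by a multiple of $\chi$. Hence $\langle f,L_nf\rangle\le\langle\xi,L_n\xi\rangle$, and so $Q(f)\le Q(\xi)+C\mathfrak e\mathfrak d$. Equation (D7) now gives

$$Q(\xi)+\tfrac12\langle\delta,W\delta\rangle\ge\tau Q(\xi)+c_1\|f\|^2-C\mathfrak e\mathfrak d\ge c\,\mathfrak d^2-C'\mathfrak e\mathfrak d .\tag{D8}$$

Define
$$\mathcal N_0=Q(\xi)+\langle\xi,Y\xi\rangle+\tfrac12\langle\delta,W\delta\rangle-2\operatorname{Re}\langle\xi,r\rangle,\qquad \mathcal N=\mathcal N_0+\Lambda(\lambda^2\|\xi\|^2+\lambda^4).$$
For a large fixed $\Lambda$ and small $s_0,\lambda$, Eqs. (D5), (D6) and (D8) imply

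$$\mathfrak d^2+\lambda^4\lesssim\mathcal N\lesssim\mathfrak d^2+\lambda^4 .\tag{D9}$$

### 4. Growth of the relative energy

Put $\tilde H=H-i\lambda\Gamma$. Equation (C3) becomes
$$i\lambda\tilde{\mathcal D}\xi=\tilde H\xi+(W\delta)A-r .$$
The density error satisfies
$$\partial_t\delta+\nabla\cdot(v\delta)=2\operatorname{Re}(\bar A\tilde{\mathcal D}\xi)+2J,\qquad J=\operatorname{Re}(\bar A\,\Gamma\xi+\bar\xi\,\mathcal DB).$$
Since $\tilde{\mathcal D}-\partial_t$ is skew,
$$\begin{aligned}\frac{d\mathcal N_0}{dt}={}&2\operatorname{Re}\langle\tilde{\mathcal D}\xi,\tilde H\xi+(W\delta)A-r\rangle+\langle\xi,[\tilde{\mathcal D},\tilde H]\xi\rangle\\&+\langle\delta,v\cdot\nabla W\delta\rangle+2\langle W\delta,J\rangle-2\operatorname{Re}\langle\xi,\tilde{\mathcal D}r\rangle .\end{aligned}$$
The first term vanishes by the equation for $\xi$. The third and fifth are bounded by Eqs. (B1) and (D5).

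In the second term, the commutator with $\lambda^2\nabla_x^2$ contributes at most $C\lambda^2(\|\nabla_x\xi\|^2+\|\xi\|^2)$. The commutator with $Y$ is covered by Eq. (D6). The operator $[\tilde{\mathcal D},L_n]=\dot L_n-[\Gamma,L_n]$ is bounded. It vanishes when multiplied by $P$ on either side, so it contributes $O(\mathfrak d^2)$.

For the fourth term, insert $\Gamma\xi=\alpha\dot\chi+\Gamma\eta$ and $\mathcal DB-a\dot\chi\in\lambda\mathcal A$. The terms of $J$ that contain neither $\eta$ nor a factor $\lambda$ add up to
$$\operatorname{Re}(\bar b\alpha+\bar\alpha a)\,\chi\dot\chi=\zeta\chi\dot\chi .$$
Therefore $\|J\|\lesssim\|\zeta\|+\|\eta\|+\|\eta\|_{L^4}^2+\lambda\|\xi\|\lesssim\mathfrak d$.

Lastly, Eq. (C3) gives

$$\lambda\frac{d}{dt}\|\xi\|^2=2\operatorname{Im}\langle\xi,(W\delta)B-r\rangle\lesssim\|\xi\|(\mathfrak d+\lambda^2).\tag{D10}$$

Altogether $d\mathcal N/dt\lesssim\mathcal N$. This proves Eq. (13) for as long as $s\le s_0$.

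### 5. Continuation

For small $c$ and $\lambda_0$, Eq. (13) implies $s\le s_0/2$. By continuity, it holds on the whole interval of existence within $[0,T]$.

For fixed $\lambda$, it bounds $\|\nabla_y\psi\|$ and $\|y\psi\|$, and gives $\|\nabla_x\psi\|\le C_\lambda(1+\|x\psi\|)$. Since $d\|x\psi\|/dt\le\lambda\|\nabla_x\psi\|$, the energy norm stays finite. The solution therefore reaches $T$.

Equation (14) follows from Eq. (D4), together with $\|B-a\chi\|\lesssim\lambda$ and $\int|B|^2dy=n+\lambda^2n\|\gamma\|_y^2$. ∎

## Appendix E: Proof of Theorem 2

Multiplying by a constant phase, we may assume that $a_{\rm in}(x_0)=\sqrt{n_*}$. Let $\mathsf L$ and $\mathsf M$ act on functions of $(z,y)\in\mathbb R^d\times\mathbb R^m$ through the symbols $L_{n_*}(q)$ and $M_{n_*}(q)$.

By continuity, $M_{n_*}(q)$ is negative on one fixed vector for all $q$ in a small closed ball that avoids $0$. Also $M_{n_*}(-q)$ is the complex conjugate of $M_{n_*}(q)$. We can therefore choose a real Schwartz function $f_0$, with wave vectors in this ball and its mirror image, such that $\langle f_0,\mathsf Mf_0\rangle=-E<0$.

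Consider the Bogoliubov system

$$\partial_{t'}f=\mathsf Lg,\qquad \partial_{t'}g=-\mathsf Mf,\qquad (f,g)(0)=(f_0,0).\tag{E1}$$

It conserves $\langle g,\mathsf Lg\rangle+\langle f,\mathsf Mf\rangle=-E$. Hence
$$\frac{d^2}{dt'^2}\langle f,\mathsf L^{-1}f\rangle=2\langle g,\mathsf Lg\rangle-2\langle f,\mathsf Mf\rangle\ge2E .$$
The wave vectors stay away from zero, so $\|\nabla_zf(t')\|\to\infty$. Choose $t_R$ with $\|\nabla_zf(t_R)\|>\sqrt2R$.

Let $X(t)$ be the trajectory of $v$ starting at $x_0$. Write
$$\xi(t,x,y)=\lambda^{2-d/2}\;\Xi\Big(\frac t\lambda,\frac{x-X(t)}{\lambda},y\Big),$$
and take $\Xi(0)=f_0$. Then $\mathfrak d(0)=O(\lambda^2)$.

Suppose that along a sequence $\lambda\to0$ the solution exists and obeys $\mathfrak d\le R\lambda^2$ up to time $\lambda t_R$. Then $\|\nabla_z\Xi\|\le\sqrt2R$. Equation (D10), which does not use stability, bounds $\|\Xi\|$. Thus $\Xi$ is bounded in $H^1(\mathbb R^3)$ on $[0,t_R]$.

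We now pass to the limit in Eq. (C3), written in the new variables:

- $W$ is a fixed bounded operator on $L^2$.
- $B\to\sqrt{n_*}\chi_{n_*}$, and the potential in $H$ converges to that of $L_{n_*}$, locally uniformly.
- The remaining transport coefficients tend to zero locally uniformly.
- The forcing is pointwise $O(\lambda^{d/2})$.
- The nonlinear terms carry a factor $\lambda^{2-d/2}$, and tend to zero by the $H^1$ bound.

The equation also gives equicontinuity in $t'$ in the sense of distributions. A subsequence therefore converges weakly at every $t'$, and the real and imaginary parts of the limit solve Eq. (E1).

The generator of Eq. (E1) is a bounded perturbation of a skew-adjoint operator, so its $L^2$ solution is unique. Weak lower semicontinuity gives $\|\nabla_zf(t_R)\|\le\sqrt2R$, a contradiction. ∎
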